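\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CDW}{C^{\rm DW}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Exact scaling laws for chaos and rejuvenation in Migdal-Kadanoff spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gaussian Ising spin glass on Migdal-Kadanoff lattices of dimension $d\ge3$ has temperature chaos throughout its ordered phase, and we determine the length scales involved. The overlap length is $\ell\asymp|\Delta T|^{-1/\zeta}$ with $\zeta=(d-1)/2-\theta$. The correlation of domain wall free energies obeys $-\ln \CDW\asymp\min\{(L/\ell)^{2\zeta},L/\ell\}$, so the strong chaos exponent, previously estimated as $1.18$, is exactly $1$. For the renormalized dynamics we show that: (1) after a long first stage, rejuvenation sets in at the length $\ell_R\asymp|\Delta T|^{-2/(d-1)}$, so that $\ell/\ell_R$ diverges as a power of $1/|\Delta T|$; (2) the large scale spin configuration is remembered however small $\ell$ is.
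\end{abstract}

\maketitle

An aged spin glass starts relaxing anew when its temperature is shifted, yet recalls its earlier state when the shift is undone~\cite{Jonason}. A possible cause of this rejuvenation is temperature chaos: equilibrium states at $T$ and $T'$ are expected to be unrelated beyond an overlap length $\ell$~\cite{FH,BM}. On Migdal-Kadanoff (MK) lattices, chaos has been studied by scaling arguments and numerical renormalization~\cite{MBK,BB,NH,ABM}. Sasaki and Martin~\cite{SM} found there that the correlation of domain wall free energies decays as $\exp[-(L/\ell)^\alpha]$ with $\alpha=1.18\pm0.02$. They also found rejuvenation on a scale well below $\ell$, and memory on scales well above it. Related dynamical work appears in~\cite{SYM,Yoshino}, and a faster than exponential decay was later reported for disorder chaos as well~\cite{KB}.

Much less has been proved. Spin glass order on MK lattices was established for very large branching number by Collet and Eckmann~\cite{CE}, and recently in three dimensions by Pei~\cite{Pei}. Chaos under perturbation of the {\it disorder} is known for short range models~\cite{Chatterjee,CKS}. Chaos in {\it temperature} is known for mean field models~\cite{Panchenko,AL}, but we know of no proof for a short range spin glass, hierarchical or not.

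Here we give such a proof for MK lattices, with upper and lower bounds that match up to constants. We first define the model and show that the stiffness exponent $\theta$ exists. We then obtain the decorrelation of domain walls on all scales, and after that the collapse of the two temperature overlap. Last, we turn to the dynamics of~\cite{SM} and show that rejuvenation has its own length, with an exponent different from that of $\ell$.

\paragraph*{The model ---}
Start from one bond and replace, $G$ times over, each bond by $b$ parallel branches of two bonds. The resulting lattice has length $L=2^G$ and dimension $d=1+\log_2b$. We take $b\ge4$; three dimensions is $b=4$. The Hamiltonian is $H=-\sum J_{ij}S_iS_j$, with independent standard Gaussian $J_{ij}$ and all spins free. The disorder average is written $\E$.

A {\it $k$-cell} is a copy of the $k$ generation lattice descending from a single bond. It meets the rest of the lattice only at its two poles. Summing over its interior spins at $\beta=1/T$ leaves a dimensionless coupling $K_k$ between the poles, with~\cite{SY}
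\begin{equation}\label{rec}
K_0=\beta J,\qquad K_{k+1}=\sum_{i=1}^bK_k^{(i,1)}\star K_k^{(i,2)},\qquad x\star y=\operatorname{artanh}(\tanh x\tanh y).
\end{equation}
Primes refer to the same disorder at $T'$, and $\sigma_k^2=\E K_k^2$. The domain wall free energy is $2TK_G$, so its correlation coefficient is
\[
\CDW(L,T,T')=C_G,\qquad C_n=\E[K_nK_n']/(\sigma_n\sigma_n').
\]
We use the elementary bounds
\begin{equation}\label{star}
\min(|x|,|y|)-\tfrac12\le|x\star y|\le\min(|x|,|y|),\qquad |x\star y|\ge\tfrac12\min(|x|,1)\min(|y|,1),
\end{equation}
and the derivative
\begin{equation}\label{a}
a(x,y)=\partial_x(x\star y)=\frac{\tanh(x+y)-\tanh(x-y)}2=\frac{\sinh2y}{\cosh2x+\cosh2y}.
\end{equation}
For a branch with couplings $x_1,x_2$, put $a_1=a(x_1,x_2)$ and $a_2=a(x_2,x_1)$. Then
\begin{equation}\label{aa}
|a_1|+|a_2|\le1,\qquad 1-a_1^2-a_2^2\le8e^{-2||x_1|-|x_2||},\qquad |a_1x_1|+|a_2x_2|\le|x_1\star x_2|+1 .
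\end{equation}
The last inequality follows from $0\le z\tanh z-\ln\cosh z\le\ln2$.

Let $T_c$ be the supremum of the temperatures at which $|K_n|\to\infty$ in probability. Pei proved that $T_c>0$, and with computer assistance that $T_c\ge6/7$ for $b=4$~\cite{Pei}; the numerical value is $0.896$~\cite{NH,ABM}. We fix any compact interval $I\subset(0,T_c)$, take $T\ne T'$ in $I$, and set $\delta=|\beta-\beta'|\asymp|T-T'|$. The positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $b$ and $I$ unless stated otherwise.

\paragraph*{Growth of the effective couplings ---}
Let $F_X(x)=\Pb(|X|\le x)$ and $\bar F_X=1-F_X$. Write $X\preceq Y$ if $F_X\ge F_Y$. Let $\U$ be the class of laws with an even density $p$ that is nonincreasing on $(0,\infty)$, and call $w=1/(2p(0))$ the {\it width}. Denote by $R$ the map~\eqref{rec} on laws, and by $R_0$ its scale covariant zero temperature version, in which $x\star y$ becomes $\sgn(xy)\min(|x|,|y|)$.

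Both maps preserve $\U$ and are monotone for $\preceq$ on it. For $R$ this is due to Pei~\cite{Pei}, and we recall the reason. If $f(u)$ is the density of $|X|$, evaluated at the point where $u=-\ln\tanh|x|$, then that of $|X_1\star X_2|$ is $\int_0^uf(v)f(u-v)\coth v\,dv$. This is nondecreasing in $u$ when $f$ is. Sums preserve $\U$, and for $Z\in\U$ independent of $X$~\cite{Birnbaum},
\begin{equation}\label{birn}
F_{X+Z}(x)=\int_0^\infty F_X(t)\,\nu(dt),\qquad \nu(dt)=-d_t\Pb(|t+Z|\le x)\ge0,
\end{equation}
where $\nu$ has total mass $F_Z(x)$. Exchanging the branches one at a time gives monotonicity, and also $RX\preceq R_0X$. In particular $K_n$ increases with $\beta$ in this order.

We need two more facts about $\U$. First, a law in $\U$ with density $\lesssim1/s$ and variance $\lesssim s^2$ has density $\gtrsim1/s$ on $|x|\le cs$. Second, suppose $X\in\U$ has width $w\ge w_*$. By~\eqref{star}, a branch $B=X_1\star X_2$ has $F_B(x)\lesssim(x/w)[1+\ln_+(1/x)]$. Its density $g$ obeys $g(x)\le F_B(|x|)/(2|x|)$, so
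\begin{equation}\label{g}
g(x)\lesssim w^{-1}[1+\ln_+(1/|x|)],\qquad \|g\|_2^2=\E g(B)\lesssim1/w,
\end{equation}
with constants depending on $w_*$. A sum of two or more branches therefore has density $\lesssim1/w$.

Let $p_n$ be the density of $K_n$. Let $g_n$ be that of a branch made of two $n$-cells, and $z_n$ that of a sum $Z_n$ of $b-1$ such branches.

\begin{theorem}\label{T1}
There is a number $\lambda=2^\theta$, depending only on $b$, with $315/302\le\lambda\le\sqrt{b/2}$, such that for all $T\in I$ and all $n$
\begin{equation}\label{reg}
\bar F_{K_n}(x)\le e^{-cx/\lambda^n},\qquad \|p_n\|_\infty,\ \|z_n\|_\infty,\ \|g_n\|_2^2\lesssim\lambda^{-n},\qquad p_n,z_n\gtrsim\lambda^{-n}\ \text{ on }|x|\le c\lambda^n .
\end{equation}
In particular $\sigma_G\asymp L^\theta$.
\end{theorem}

\begin{proof}
{\it (i) Zero temperature.} Let $U$ be uniform on $[-1,1]$, and let $\Lambda$ be symmetric with $\bar F_\Lambda(x)=e^{-x}$. Any $X\in\U$ of width $w$ satisfies $X\succeq wU$. If its density is log-concave then so is $\bar F_X$, whence $X\preceq w\Lambda$. The map $R_0$ preserves log-concavity. The widths $u_n$ of $R_0^nU$ and $e_n$ of $R_0^n\Lambda$ thus obey $u_{n+m}\ge u_nu_m$, $e_{n+m}\le e_ne_m$ and $u_n\le e_n$.

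We claim $e_n\lesssim u_n$. Suppose $X\in\U$, $Y\in\U$ is log-concave, and $\bar F_X\le\max(\bar F_Y,\epsilon)$ with $\epsilon\le1/(8b)$. Taking a minimum squares the tails, so~\eqref{birn} gives $F_{R_0X}\ge(1-\epsilon^2)^bF_{R_0Y}$. With $y=\bar F_{R_0Y}(x)$, this implies $\bar F_{R_0X}(x)\le y+b\epsilon^2(1-y)$. If $y<\epsilon/4$, the right side is at most $\epsilon/2$. Otherwise it is at most $y^{1-4b\epsilon}\le\bar F_{R_0Y}((1-4b\epsilon)x)$, by log-concavity. So the hypothesis passes to $R_0X$, $R_0Y/(1-4b\epsilon)$ and $\epsilon/2$. It holds initially for $X=\Lambda$, $\epsilon=1/(8b)$ and $Y$ a large multiple of $U$. The product of the dilation factors converges, and letting $x\to0$ proves the claim. Fekete's lemma now gives a $\lambda$ with $u_n\le\lambda^n\le e_n$, so $u_n\asymp e_n\asymp\lambda^n$.

The variable $R_0U$ is a sum of $2b\ge8$ uniform variables on $[-\frac12,\frac12]$. Its density at $0$ is at most $151/315$, so $\lambda\ge u_1\ge315/302$; the same constant appears in~\cite{Pei}. For uniform laws $\E\min(X_1^2,X_2^2)=\int_0^\infty 2x\bar F_X^2\,dx=\frac12\E X^2$. Every law in $\U$ is a mixture of these, so Jensen's inequality gives $\E(R_0X)^2\le\frac b2\E X^2$, and $\lambda^2\le b/2$. Finally $K_n\preceq R_0^nK_0\preceq C\lambda^n\Lambda$, which is the tail bound.

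{\it (ii) Thermal corrections.} Let $X$ be log-concave with large width $w$. By~\eqref{star}, the functions $F$ of a branch at positive and at zero temperature differ by at most $1/w$. Equations~\eqref{birn} and~\eqref{g} then give $F_{RX}(x)\le F_{R_0X}(x)+Cx/w^2$. Since $R_0X$ has density $\gtrsim1/w$ on $|x|\le2cw$, we get $F_{RX}(x)\le F_{R_0X}((1+C'/w)x)$ for $x\le cw$. The same holds for $x>cw$, because $|RX-R_0X|\le b/2$ pointwise.

Consequently, if $K_m\succeq A_0U$ with $A_0$ large, then $K_{m+j}\succeq A_jR_0^jU$ with $A_{j+1}\ge A_j-C'/u_j$. As $\sum1/u_j<\infty$, we have $A_j\ge A_0/2$ for all $j$, and $K_n$ has width $\gtrsim\lambda^n$.

{\it (iii) The width becomes large for every $T<T_c$.} Suppose $F_{K_n}(x)\le x^s$ for all $x>0$, where $0<s\le\frac12$. Then $\E\min(|K_n|,1)^{-3s/4}\le4$. By~\eqref{star} and Markov's inequality, $F_B(x)\le32x^{3s/4}$, and so $g_n(x)\le16|x|^{3s/4-1}$. For $1/r=1-s/2$ this gives
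\[
\|g_n\|_r^r=\E g_n(B)^{r-1}\le16^{1/3}\,\E\min(|B|,1)^{-s/2}\le C_0 ,
\]
with $C_0$ independent of $s$. Young's inequality for four branches bounds $p_{n+1}$ in $L^{1/(1-2s)}$. Hence $F_{K_{n+1}}(x)\le C_1x^{2s}$, with an absolute constant $C_1\ge2$.

For all $n$ beyond some $m$ we have $F_{K_n}(1)\le C_1^{-3}$. Interpolating the two bounds gives $F_{K_{n+1}}(x)\le x^{3s/2}$ for $x\le1$. The hypothesis holds at $n=m$ for some small $s$, since $p_m$ is bounded. It therefore holds with $s=\frac12$ for all large $n$, and the $p_n$ are uniformly bounded. Now $g_n\to0$ pointwise away from $0$, so~\eqref{g} and dominated convergence yield $\|p_{n+1}\|_\infty\le\|g_n\|_2^2\to0$.

Apply (iii) and (ii) at the highest temperature in $I$, and use monotonicity in $\beta$. This gives $\|p_n\|_\infty\lesssim\lambda^{-n}$ on all of $I$. The rest of~\eqref{reg} follows from the two facts above.
\end{proof}

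\paragraph*{Decorrelation of domain wall free energies ---}
Define
\[
\zeta=\frac{d-1}2-\theta\ \ge\frac12,\qquad \ell=\delta^{-1/\zeta},\qquad\text{so that}\quad \delta\,b^{n/2}\lambda^{-n}=(2^n/\ell)^\zeta .
\]

\begin{theorem}\label{T2}
For all $T\ne T'$ in $I$ and all $L\ge2$, the coefficient $\CDW$ is positive and
\begin{equation}\label{main}
-\ln\CDW(L,T,T')\asymp\min\bigl\{(L/\ell)^{2\zeta},\,L/\ell\bigr\}.
\end{equation}
Moreover $-L^{-1}\ln\CDW$ converges as $L\to\infty$, and its limit is $\asymp1/\ell$.
\end{theorem}

The main obstacle is that a temperature change introduces no new randomness. We will show that $K_1'$ nevertheless contains a noise of size $\delta$ that is independent of $K_1$, and follow this noise through the recursion. The proof uses five lemmas.

For a $k$-cell $\gamma$ inside an $n$-cell, let $\partial_\gamma=\partial K_n/\partial K_\gamma$. This is a product of factors $a$, and~\eqref{aa} gives $\sum_\gamma|\partial_\gamma|\le b^{n-k}$. Put $\phi_k(x)=\E[\,|\partial_\gamma|\mid K_\gamma=x]$ and $\psi_k(x)=\E[\partial_\gamma^2\mid K_\gamma=x]$. Conditioning on further variables internal to $\gamma$ does not change these averages.

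\begin{lemma}\label{L1}
We have $\psi_k\le\phi_k\lesssim2^{k-n}$ everywhere, and $\psi_k(x)\gtrsim2^{k-n}$ for $|x|\le c\lambda^k$.
\end{lemma}

\begin{proof}
With $Y$ a copy of $K_k$,
\[
\phi_k(x)=\E\bigl[\,|a(x,Y)|\,\phi_{k+1}(x\star Y+Z_k)\bigr],\qquad\phi_n=1,
\]
and $\psi_k$ obeys the same recursion with $a^2$. By~\eqref{a} and~\eqref{birn}, both functions are even and nonincreasing in $|x|$. By~\eqref{reg}, $\Pb(|x+Z_k|\le y)\asymp\min(1,y/\lambda^k)\asymp F_{K_{k+1}}(y)$ for $|x|\le c\lambda^k$. Therefore $\phi_k(0)\lesssim\E\phi_{k+1}(K_{k+1})\le2^{k+1-n}$, the last step because the $(2b)^{n-k-1}$ cells are equivalent.

Let $\Gamma_k=\E\psi_k(K_k)$. For $|x|\le c\lambda^k$ we have $|x\star Y|\le|x|$ and $\E a(x,Y)^2\gtrsim1$. The same comparison then gives $\psi_k(x)\asymp\Gamma_{k+1}$ on this range, and so $\sup\psi_k\asymp\Gamma_k\asymp\Gamma_{k+1}$. Also, by~\eqref{aa} and~\eqref{reg},
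\[
2\Gamma_k=\E[(a_1^2+a_2^2)\psi_{k+1}(K_{k+1})]\ge\Gamma_{k+1}(1-C\lambda^{-k}).
\]
Using this for large $k$, and $\Gamma_k\asymp\Gamma_{k+1}$ for the remaining bounded number of steps, gives $\Gamma_k\gtrsim2^{k-n}$.
\end{proof}

\begin{lemma}\label{L2}
The derivative $D_n=\beta\,\partial_\beta K_n$ satisfies $\E D_n^2\lesssim b^n$. Hence $1-C_n\lesssim(2^n/\ell)^{2\zeta}$.
\end{lemma}

\begin{proof}
Let $m_k(x)=\E[D_k\mid K_k=x]$, an odd function with $m_0(x)=x$. Suppose $|m_k(x)|\le A_k(|x|+1)$. For a branch $B=x_1\star x_2$, the variable $t=a_1m_k(x_1)+a_2m_k(x_2)$ changes sign with $x_1$, as $B$ does. By~\eqref{aa}, $|t|\le A_k(|B|+2)$. For $x>0$,
\[
m_{k+1}(x)\,p_{k+1}(x)=\tfrac b2\,\E\bigl[t\,\{z_k(x-B)-z_k(x+B)\}\bigr],
\]
and the expression in braces has the sign of $B$. Since $b\,\E[B\mid K_{k+1}=x]=x$, it follows that
\[
|m_{k+1}(x)|\le A_k[x+2s(x)],\qquad s(x)=b\,\E[\sgn B\mid K_{k+1}=x]\le b .
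\]
Unimodality gives $\|z_k(x-\cdot)-z_k(x+\cdot)\|_2^2\le4x\|z_k\|_\infty^2$. By Cauchy-Schwarz and~\eqref{reg}, $s(x)\lesssim(x/\lambda^k)^{1/2}$ for $x\le c\lambda^k$. Thus $2s(x)\le1+Cx/\lambda^k$ for all $x>0$. We may take $A_{k+1}=A_k(1+C\lambda^{-k})$, and $A_k$ stays bounded.

Now let $M_k=\sum_\gamma\partial_\gamma m_k(K_\gamma)$, the sum being over $k$-cells. Then $M_0=D_n$ and $M_n=m_n(K_n)$. The difference $M_k-M_{k+1}$ has the form $\sum\partial_\gamma Y_\gamma$ over $(k+1)$-cells, with $Y_\gamma$ internal to $\gamma$ and $\E Y_\gamma^2\lesssim\lambda^{2k}$. Given the couplings of all $(k+1)$-cells, the $Y_\gamma$ are independent and centered. Lemma~\ref{L1} gives $\E(M_k-M_{k+1})^2\lesssim b^{n-k}\lambda^{2k}$. Since $\lambda^2\le b/2$, the $L^2$ norms sum to $O(b^{n/2})$. Integrate over $\beta$ and use $2\sigma_n\sigma_n'(1-C_n)\le\E(K_n-K_n')^2$.
\end{proof}

\begin{lemma}\label{L3}
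There is $c_0>0$ such that, for each $0<\eta\le c_0\delta$, the couplings of a $1$-cell can be realized as $K_1'=V+\eta\,\xi\,U$. Here $U$ is uniform on $[-1,1]$ and independent of $(K_1,V,\xi)$. The variable $\xi\in\{0,1\}$ has $\Pb(\xi=1)\gtrsim1$, and $\xi=1$ implies that $K_1'$ lies in the range where Lemma~\ref{L1} bounds $\psi_1$ from below. The law of $(K_1,V,\xi)$ is invariant under $(K_1,V)\to(-K_1,-V)$.
\end{lemma}

\begin{proof}
Consider the map from the bare couplings $J^{(i,j)}$ to $(K_1,(K_1'-K_1)/\delta)$. Its derivatives up to second order are bounded uniformly in $T,T'\in I$. It vanishes at the point where $J^{(1,2)}=1$, $J^{(2,2)}=2$ and all other couplings are zero. There its Jacobian with respect to $(J^{(1,1)},J^{(2,1)})$ has modulus
\[
\beta\beta'\tanh\beta\,\tanh\beta'\ \frac{|r(\beta')-r(\beta)|}{\delta}\gtrsim1,\qquad r(\beta)=\frac{\tanh2\beta}{\tanh\beta}=\frac2{1+\tanh^2\beta}.
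\]
By the inverse function theorem, the law of the image dominates $c$ times Lebesgue measure on a square $[-\rho,\rho]^2$, uniformly in $T,T'$. We may take $\rho$ as small as we wish. Cover at least half of the range $[-\rho\delta,\rho\delta]$ of $K_1'-K_1$ by disjoint intervals of length $2\eta$. On this part of the measure set $\xi=1$, and let $V-K_1$ be the center of the interval. On the remainder set $\xi=0$ and $V=K_1'$. Finally, multiply $(K_1,V,U)$ by an independent random sign.
\end{proof}

Apply this independently in every $1$-cell, and let $\G$ be generated by all the $(K_\gamma,V_\gamma,\xi_\gamma)$. Then $K_n$ is $\G$-measurable for $n\ge1$. Redrawing all the $U_\gamma$ produces $K_n''$, a conditionally independent copy of $K_n'$.

Write $U_\gamma$ as a $1$-Lipschitz function of a standard Gaussian variable. Since $\sum\partial_\gamma^2\le b^n$, the coupling $K_n'$ is, given $\G$, an $\eta b^{n/2}$-Lipschitz function of a Gaussian vector. Gaussian isoperimetry~\cite{Borell} states that such a function has the law of
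\begin{equation}\label{iso}
h(\mathcal N),\qquad\mathcal N\text{ standard normal},\quad h\text{ nondecreasing and }\eta b^{n/2}\text{-Lipschitz}.
\end{equation}
In particular $\E(K_n'-K_n'')^4\lesssim\eta^4b^{2n}$.

\begin{lemma}\label{L4}
There is $x_0\in(0,1]$ such that $\E\Var(K_n'\mid\G)\gtrsim\eta^2b^n$ whenever $n\ge1$ and $\eta b^{n/2}\le x_0\lambda^n$.
\end{lemma}

\begin{proof}
Apply Bessel's inequality to the orthonormal variables $\sqrt3\,U_\gamma$, and use $\E[Uf(U)]=\frac12\E[(1-U^2)f'(U)]$. With $W_\gamma=\frac14\xi_\gamma(1-U_\gamma'^2)(1-U_\gamma''^2)$ and sums over $1$-cells,
\[
\E\Var(K_n'\mid\G)\ge3\eta^2\,\E\sum W_\gamma\partial_\gamma'\partial_\gamma''\ge3\eta^2\Bigl[\E\sum W_\gamma\partial_\gamma'^2-\E\sum|\partial_\gamma'-\partial_\gamma''|\Bigr].
\]
The first term in the bracket is $\gtrsim b^n$ by Lemmas~\ref{L1} and~\ref{L3}.

For the second, telescope the products of factors $a$. Let $a_{(k)}$ be the factor linking a $k$-cell to its parent. The factors below it sum in modulus to at most $b^{k-1}$, and those above it average to $\lesssim2^{k-n}$ by Lemma~\ref{L1}. So the second term is $\lesssim b^n\sum_{k<n}\E|a_{(k)}'-a_{(k)}''|$. By~\eqref{a} it suffices to compare $\tanh Y'$ and $\tanh Y''$, where $Y$ is the sum or difference of two $k$-cell couplings. For every $y>0$, equations~\eqref{iso} and~\eqref{reg} give
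\[
\E|\tanh Y'-\tanh Y''|\le2\,\Pb(|Y'-Y''|>y)+\E[\tanh(Y'+y)-\tanh(Y'-y)]\lesssim\frac{\eta^2b^k}{y^2}+\frac y{\lambda^k}.
\]
The best $y$ yields $(\eta b^{k/2}/\lambda^k)^{2/3}$. These terms grow geometrically with $k$, and their sum is $\lesssim x_0^{2/3}$. Take $x_0$ small.
\end{proof}

The next lemma turns this variance into exponential decay. Its last step adapts Chatterjee's observation~\cite{Chatterjee} that gauge symmetry forces every term in the expansion of a correlation to contain a path.

\begin{lemma}\label{L5}
Let $f_0$ and $f$ be functions of the couplings of $r\le2b^2$ distinct $m$-cells, $m\ge1$. Suppose $f$ is odd under their simultaneous reversal. Then
\[
\bigl|\E f_0(K)f(K')\bigr|\lesssim\|f_0(K)\|_2\,\|f(K')\|_4\ e^{-c2^m/\ell}.
\]
\end{lemma}

\begin{proof}
By conditioning on $\G$, the left side is at most $\|f_0\|_2\,(\E f(K')f(K''))^{1/2}$. Let $n_*$ be a large constant, and let $n_0$ be the least $n\ge n_*$ with $x_0\lambda^nb^{-n/2}\le c_0\delta$. Choose $\eta=x_0\lambda^{n_0}b^{-n_0/2}$. Note that $2^{n_0}\lesssim\ell$. Call an interval $Q$ {\it charged} at level $n$ if the law of $(K_n',K_n'')$ dominates $c\lambda^{-2n_0}$ times Lebesgue measure on $Q\times Q$. By symmetry $-Q$ is then charged too.

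{\it (i) A charged interval exists.} Measure $K_{n_0}'$ in units of $\lambda^{n_0}$, so that $h$ in~\eqref{iso} is $1$-Lipschitz. The conditional variance is at most $1$, and its mean is $\gtrsim1$ by Lemma~\ref{L4}. So it is $\gtrsim1$ with probability $\gtrsim1$. On that event $h(t)-h(-t)\gtrsim1$ for a fixed large $t$, because the variance is at most $2[h(t)-h(-t)]^2+2\E(|\mathcal N|-t)_+^2$. The median satisfies $\E h(0)^2\lesssim1$, so we may also require $|h(0)|\le C$.

As $h$ is $1$-Lipschitz, the law of $h(\mathcal N)$ has a density component $\gtrsim1$ on $[h(-t),h(t)]$. By the pigeonhole principle, one deterministic interval of length $\gtrsim1$ lies in this range with probability $\gtrsim1$. Conditional independence shows that it is charged. In the original units its length is $\gtrsim\lambda^{n_0}$, hence at least $5$ if $n_*$ is large, and its center is $O(\lambda^{n_0})$.

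{\it (ii) It spreads.} Let $Q=[y_-,y_+]$ be charged, with $|y_-|\le y_+$ and length $w\ge5$. For $y\in[y_+-w/10,y_+]$, the map $x\mapsto x\star y$ is increasing and $1$-Lipschitz. By~\eqref{star}, its image of $Q$ contains the concentric interval of length $3w/5$. That interval and its reflection are therefore charged for a branch. Adding $b$ branches with alternating signs charges, at the next level, an interval of length $bw/2$ centered at $0$ or at the center of $Q$. Now $b/2\ge\sqrt2\,\lambda$. So for any fixed $A$, the interval $[-A\lambda^{n_1},A\lambda^{n_1}]$ is charged at a level $n_1=n_0+O(1)$.

{\it (iii) Decay.} Call an $n_1$-cell {\it good} if both $K'$ and $K''$ lie in this interval, and {\it bad} otherwise. By~\eqref{reg}, we can fix $A$ so that a cell is bad with probability at most $(4b)^{-2}$. Conditioned on being good, the pair $(K',K'')$ has a law that dominates $\epsilon_0$ times the product of its marginals, with $\epsilon_0\gtrsim1$. Its correlation operator thus has norm at most $1-\epsilon_0$ on odd functions. For good and bad cells alike, this operator preserves parity and has norm at most $1$.

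We may assume $m=n_1+j$ with $j\ge0$, since otherwise the lemma is trivial. Condition on which cells are good. Write $f=\sum_Ef_E$, where $f_E$ is odd in the couplings of the $n_1$-cells in the set $E$ and even in the others. Regard these cells as edges. Gauge invariance forces $f_E=0$ unless $E$ has even degree at every interior vertex of each $m$-cell. Oddness of $f$ further requires odd degree at the poles of at least one $m$-cell. So $E$ contains a path across that cell.

Each $m$-cell has $b^{2^j-1}$ such paths, all with $2^j$ edges. The probability that one of them has at least half of its edges bad is at most $r\,b^{2^j}2^{2^j}(4b)^{-2^j}=r\,2^{-2^j}$. Off this event, every $E$ that contributes contains at least $2^{j-1}$ good cells. Different $E$ are uncorrelated, so
\[
\E f(K')f(K'')\le(1-\epsilon_0)^{2^{j-1}}\|f\|_2^2+\bigl(r\,2^{-2^j}\bigr)^{1/2}\|f\|_4^2 .
\]
Finally $2^j\gtrsim2^m/\ell$.
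\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first show that the correlation cannot decay faster than exponentially. Put $t=\tanh K_n$ and $t'=\tanh K_n'$. Expanding artanh in~\eqref{rec} gives
\[
\E[K_{n+1}K_{n+1}']=b\sum_{j,k\ \rm odd}\frac{(\E\,t^jt'^k)^2}{jk}\ \ge\ b\left(\frac{\E[(K_n\star y)(K_n'\star y)]}{y\star y}\right)^2
\]
for every $y>0$, by Cauchy-Schwarz. From~\eqref{a}, $|x-x\star y|\le|x|\,(2e^{-y}+1_{|x|>y/2})$.

Suppose $C_n>0$ and let $Y_n=1-\ln C_n$. Take $y=A\lambda^nY_n$ with $A$ a large constant. By~\eqref{reg}, the expectation on the right is then at least $\frac12\E[K_nK_n']$. Since $y\star y\le y$, we get $C_{n+1}\gtrsim C_n^2/Y_n^2$. Starting from $C_0=1$, all $C_n$ are positive and
\begin{equation}\label{Y}
Y_{n+1}\le2Y_n+2\ln Y_n+C .
\end{equation}

Let $n_2$ be the last level at which the bound of Lemma~\ref{L2} guarantees $C_n\ge\frac12$, or $0$ if there is none. Then $2^{n_2}\gtrsim\ell$, and Lemma~\ref{L2} gives the upper bound in~\eqref{main} for $G\le n_2$. From~\eqref{Y}, $\ln Y_{n_2+j}\lesssim j+1$. So the increments of $2^{-j}Y_{n_2+j}$ are at most $C(j+1)2^{-j}$. This positive sequence is therefore bounded by a constant and convergent. We obtain the upper bound for $G>n_2$, and the existence of the limit.

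For the lower bound, $K_n$ is $\G$-measurable, so $1-C_n^2\ge\E\Var(K_n'\mid\G)/\sigma_n'^2$. Lemma~\ref{L4} with
\begin{equation}\label{eta}
\eta=\min(c_0\delta,\ x_0\lambda^nb^{-n/2})
\end{equation}
gives $-\ln C_n\gtrsim\min\{1,(2^n/\ell)^{2\zeta}\}$. Lemma~\ref{L5} with $f_0(x)=f(x)=x$ gives $-\ln C_n\ge c2^n/\ell-C$. Together these prove the lower bound.
\end{proof}

\paragraph*{Overlaps between two temperatures ---}
Let $q=N^{-1}\sum_iS_iS_i'$ be the overlap of equilibrium configurations at $T$ and $T'$, and let $P_{TT'}$ be its disorder averaged law. At equal low temperatures its second moment stays bounded away from zero~\cite{Pei}. At unequal temperatures the law concentrates at $q=0$, as the data of~\cite{SM} suggested.

\begin{theorem}\label{T3}
For $T\ne T'$ in $I$, $\ \int q^2P_{TT'}(dq)\lesssim(\ell/L)^2$.
\end{theorem}

\begin{proof}
The integral equals $N^{-2}\sum_{ij}\E[\langle S_iS_j\rangle\langle S_iS_j\rangle']$. Assign to each site one of its bonds. Each bond is used at most twice, and $N\asymp(2b)^G$. For a pair $i,j$, let $m$ be the largest level at which the $m$-cells containing their bonds have no common site, with $m=-1$ if there is none. Their $(m+1)$-cells then share a pole. In a lattice with $g$ generations the sum of the squared degrees is $\lesssim b^{2g}$, because $2b<b^2$. So the fraction of pairs with a given $m$ is $\lesssim4^{m-G}$.

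Let $m\ge1$ and view the $m$-cells as the edges of a graph. Each of our two cells has one pole of degree $2$. Their other two poles are distinct and at distance at most $4$. Vertices of degree above $2b^2$ are poles of $(m+3)$-cells, and so are at mutual distance at least $8$. One of the two cells, say that of $i$, therefore touches at most $2b^2$ other $m$-cells. None of these contains $i$ or $j$ in its interior.

Fix the disorder outside these neighbors. Flipping all spins in the cell of $i$ shows that $\langle S_iS_j\rangle'$ is odd in their effective couplings. Lemma~\ref{L5} bounds the term by $Ce^{-c2^m/\ell}$, and this bound is trivial for $m\le0$. It remains to note that $\sum_m4^{m-G}e^{-c2^m/\ell}\lesssim(\ell/L)^2$.
\end{proof}

\paragraph*{Renormalized dynamics ---}
Following~\cite{SM}, we treat all scales below $l=2^n$, $n\ge1$, as equilibrated. The remaining spins form a lattice of $g\ge1$ generations whose bonds carry the couplings $K_n$ of the current temperature. We use heat bath dynamics. A sweep updates first the spins of the last generation, which have degree $2$, and then all the others. These two sets form a bipartition of the lattice.

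The susceptibility of~\cite{SM} is $\chi=(1-Q)/T'$, where $Q$ is the mean overlap of configurations separated by $\tau$ sweeps at $T'$. We take the first stage to be long enough to equilibrate the $g$ generations. Thus $\chi_{\rm cycle}$ is measured just after the shift, starting from the Gibbs measure $\pi$ at $T$. The reference $\chi_{\rm iso}$ starts from the Gibbs measure $\pi'$ at $T'$. Rejuvenation is an excess of $\chi_{\rm cycle}$ over $\chi_{\rm iso}$.

\paragraph*{Rejuvenation and memory ---}
Define $\ell_R=\delta^{-2/(d-1)}=\ell^{\,\zeta/(\zeta+\theta)}$, so that $\delta b^{n/2}=(l/\ell_R)^{(d-1)/2}$.

\begin{theorem}\label{T4}
With constants that may also depend on $g$ and $\tau\ge1$, we have $\chi_{\rm iso}\asymp l^{-\theta}$ and
\[
\Bigl|\frac{\chi_{\rm cycle}}{\chi_{\rm iso}}-1\Bigr|\lesssim\Bigl(\frac l{\ell_R}\Bigr)^{\frac{d-1}2},\qquad
\frac{\chi_{\rm cycle}}{\chi_{\rm iso}}\asymp1+\min\Bigl\{\Bigl(\frac l{\ell_R}\Bigr)^{\frac{d-1}2},\ l^{\theta}\Bigr\}.
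\]
\end{theorem}

So the relative signal vanishes for $l\ll\ell_R$ and is large for $l\gg\ell_R$.

\begin{proof}
{\it Upper bounds.} In equilibrium, an update in a local field $h$ flips the spin with probability $\frac12\cosh^{-2}h$. For each fixed configuration, $h$ has density $\lesssim\lambda^{-n}$. Summing over the finitely many configurations and updates gives $\chi_{\rm iso}\lesssim\lambda^{-n}$.

The two susceptibilities differ only through the initial law, so $|\chi_{\rm cycle}-\chi_{\rm iso}|\lesssim\E\sum_S|\pi(S)-\pi'(S)|$. Now
\[
\partial_\beta\pi(S)=2\sum_{\tilde S\ne\pm S}\pi(S)\pi(\tilde S)\,\partial_\beta h,\qquad h=\tfrac12\ln\frac{\pi(S)}{\pi(\tilde S)},\qquad\pi(S)\pi(\tilde S)\le e^{-2|h|}.
\]
Here $h$ is a signed sum of at least $b$ independent branches made of $(n-1)$-cells. The derivative of one branch has $L^2$ norm $\lesssim b^{n/2}$ by Lemma~\ref{L2}. It is independent of the sum of the other branches, whose density is $\lesssim\lambda^{-n}$. Hence $\E[|\partial_\beta h|e^{-2|h|}]\lesssim b^{n/2}\lambda^{-n}$, and $|\chi_{\rm cycle}-\chi_{\rm iso}|\lesssim\delta b^{n/2}\lambda^{-n}$. Trivially also $\chi_{\rm cycle}\lesssim1$.

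{\it Lower bounds.} The two half sweeps are orthogonal projections $\Pi_1,\Pi_2$ in $L^2(\pi')$. By Cauchy-Schwarz, $(\Pi_1\Pi_2)^\tau(S,S)\le\Pi_1(S,S)^{1/2}$. So $\chi_{\rm cycle}$ is at least a constant times the probability that a given spin $v$ of degree $2$ flips in the first half sweep.

Let $X_1,X_2$ be the couplings of $v$ at $T$, and put $t=\tanh(X_1-X_2)$ and $t'=\tanh(X_1'-X_2')$. Given that its neighbors are antiparallel, $v$ flips with probability $\frac12(1-tt')$. Under $\pi$ they are antiparallel with probability $1/(1+e^{2W+2X_1\star X_2})$, where $W$ is their effective coupling through all other bonds. This $W$ is a parallel branch plus an independent symmetric variable. By~\eqref{star}, $W\le\frac12-|X_1|$ with probability at least $\frac14\bar F^2$, where $\bar F=\bar F_{K_n}(|X_1|)$. Thus
\begin{equation}\label{flip}
\chi_{\rm cycle}\gtrsim\E[\bar F^2(1-tt')].
\end{equation}
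Using $1-tt'\ge1-|t|$ and~\eqref{reg} gives $\chi_{\rm cycle}\gtrsim\lambda^{-n}$. The same argument applies to $\chi_{\rm iso}$.

It remains to show that $\chi_{\rm cycle}\gtrsim\eta b^{n/2}\lambda^{-n}$, with $\eta$ as in~\eqref{eta}. We may assume that $\eta b^{n/2}$ is large. Put $t''=\tanh(X_1''-X_2')$. The triples $(\bar F,t,t')$ and $(\bar F,t,t'')$ have the same law, and $1-tt'\ge|t-t'|$. So~\eqref{flip} gives $\chi_{\rm cycle}\gtrsim\E[\bar F^2|t'-t''|]$.

Let $\Delta=|X_1'-X_1''|$. If $\Delta\ge1$ and $X_2'$ falls between $X_1'$ and $X_1''$, then $|t'-t''|\ge\tanh1$. By unimodality, $X_2'$ does so with probability at least $\Delta\min\{p_n'(X_1'),p_n'(X_1'')\}$, where $p_n'$ is the density at $T'$. Lemma~\ref{L4}, the fourth moment bound after~\eqref{iso}, and the Paley-Zygmund inequality give $\Delta\gtrsim\eta b^{n/2}$ with probability $\gtrsim1$.

We can discard the events $\bar F<\epsilon$, $p_n'(X_1')<\epsilon\lambda^{-n}$ and $p_n'(X_1'')<\epsilon\lambda^{-n}$ for a small constant $\epsilon$. Indeed, the first has probability $\epsilon$, and by~\eqref{reg} each of the others has probability at most $2A\epsilon+e^{-cA}$ for every $A$. On what is left we obtain the required bound.
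\end{proof}

We next consider what survives a temperature cycle, or indeed any thermal history.

\begin{theorem}\label{T5}
Prescribe for each sweep any temperature in $I$, and take any initial configuration, possibly depending on the disorder. The disorder averaged probability that a given spin of degree $D>2$ flips during the first $t$ sweeps is at most $te^{-cD}$. The constant $c$ does not depend on $g$, on $l$, or on the temperatures chosen.
\end{theorem}

\begin{proof}
Each neighbor of the spin has degree $2$. Let $X_1$ be its coupling to the spin and $X_2$ its other coupling, at the temperature of the current sweep. Whatever the previous state, the first half sweep leaves the bond $X_1$ satisfied with probability at least $\frac12[1+\tanh(|X_1|-|X_2|)]$. Let $Y=\pm|X_1|$, the sign being positive with exactly this probability.

The field that supports the present value of the spin dominates a sum of $D$ such variables, and different neighbors involve disjoint bonds. A spin in a supporting field $h$ flips with probability $1/(1+e^{2h})\le e^{-sh}$ for $0\le s\le2$. So the averaged probability of a flip in this sweep is at most $(\E e^{-sY})^D$. By symmetry and~\eqref{reg},
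\[
\E Y=\tfrac12\E\bigl[(|X_1|-|X_2|)\tanh(|X_1|-|X_2|)\bigr]\gtrsim\lambda^n .
\]
The tail bound in~\eqref{reg} then gives $\E e^{-sY}\le e^{-c}$ when $s$ is a small multiple of $\lambda^{-n}$. Sum over the sweeps.
\end{proof}

The poles of cells of length $l'>l$ have degree at least $(l'/l)^{d-1}$. Each of them therefore keeps its value over $\exp[c(l'/l)^{d-1}]$ sweeps, with high probability when $l'/l$ is large. This holds even if $l\gg\ell$, where Theorem~\ref{T2} shows that the couplings at the two temperatures are essentially uncorrelated.

\paragraph*{Discussion and conclusions ---}
Theorems~\ref{T1} and~\ref{T2} prove, on MK lattices, the relation $\zeta=d_s/2-\theta$ of droplet theory~\cite{FH,BM,BB} with $d_s=d-1$, and the weak chaos law of~\cite{NH}. They also show that the tail proposed in~\cite{SM} cannot be asymptotic. The bounds~\eqref{main} are uniform in $\delta$, so $\alpha=1$ both at fixed temperatures and in the scaling limit. With the numerical value $\theta\approx0.255$ for $d=3$~\cite{ABM}, the slope of $\ln(-\ln\CDW)$ against $\ln L$ goes from $2\zeta\approx1.49$ to $1$. A fit within this crossover would plausibly account for the value $1.18$.

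Theorem~\ref{T4} shows that the gap between $\ell_R$ and $\ell$ seen in~\cite{SM} is more than a numerical prefactor. In three dimensions
\[
\ell_R\asymp|\Delta T|^{-1},\qquad \ell/\ell_R\asymp|\Delta T|^{-\theta/\zeta},\qquad\theta/\zeta\approx0.34 .
\]
At the onset of rejuvenation, $1-\CDW\asymp\ell_R^{-2\theta}$ tends to zero with $\Delta T$. The reason is that a shift overturns a fraction $(l/\ell)^\zeta$ of the spins at scale $l$, as argued in~\cite{SYM,Yoshino}. This is measured against the thermally active fraction $l^{-\theta}$, which is itself small. Rejuvenation thus appears once the entropic shift $\Delta T\,l^{d_s/2}$ reaches $T$, whereas full chaos requires it to reach the stiffness $l^\theta$.

Our bounds do not fix the prefactors or prove that a limiting scaling function exists, and they are not uniform as $T\to0$ or $T\to T_c$. Theorems~\ref{T4} and~\ref{T5} concern the renormalized dynamics rather than the microscopic one, and Theorem~\ref{T4} assumes an equilibrated first stage. Theorem~\ref{T5} shows that the large scale configuration is retained, as in the ghost domain picture~\cite{YLB}, but it does not describe the susceptibility after reheating. It also relies on the large degrees of MK lattices (see~\cite{RR} for their dynamics), so memory on cubic lattices would need a different argument.

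\end{document}
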